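\documentclass[a4paper,12pt]{article}
\usepackage{jcappub}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{\boldmath Does a right-handed gauge coupling at high energies raise the $W$ boson mass?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A right-handed $W$ coupling induced by composite fermions at TeV scales has been proposed as the origin of a positive shift of the $W$ mass. We compute its one-loop effect for any number of composite quark doublets with gauge-symmetric masses, to all orders in their mixing with right-handed quarks. At leading order in the inverse composite scale, and with massless down-type quarks, the coupling lowers the mass whenever its spectral density changes sign at most once. We find the best possible constants relating this decrease to the coupling at low and high energies. Three distinct composite masses are necessary and sufficient to reverse the sign. For every spectrum above $5.1$ TeV whose squared Yukawa couplings sum to at most $4\pi$ in each charge sector, the increase is below $7$ MeV, including the bottom-quark mass. The CDF measurement would require about $78$ MeV.}

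\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{int}

The Standard Model (SM) couples the $W$ boson to left-handed fermions only, and it predicts the $W$ mass from other measured quantities. Both features are sensitive to fermion structure at higher energies. The CDF result $M_W=80433.5\pm9.4$ MeV \cite{CDF} lies far above the prediction, whereas the later CMS result $80360.2\pm9.9$ MeV \cite{CMS} agrees with it. The current average without CDF is $80362.5\pm7.7$ MeV, and the SM prediction is $80355.8\pm6.1$ MeV \cite{Gfitter}. To use these data as a test of parity violation, one must know the sign and size of the shift that a right-handed coupling produces.

Xue \cite{Xue} proposed that four-fermion interactions of the top-condensate type \cite{BHL} generate composite fermions and a right-handed $W$ vertex at a scale $\Lambda\approx5.1$ TeV. Modelling the vertex by $c_w|q|/\Lambda$, with $q$ the $W$ momentum, he obtained
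\begin{equation}
M_W\approx M_W^{\rm SM}\big[1+c_w^2(M_W^{\rm SM}/\Lambda)^2\big]^{1/2},
\label{xue}
\end{equation}
which fits CDF for $1.68\le c_w\le2.09$. The momentum dependence of the vertex was an input to that calculation.

Several related results are known. At tree level, the dimension-six right-handed current comes from charged singlet vectors or from vectorlike doublets \cite{dict}. The vectors lower the $W$ mass \cite{vectors}. For the doublets, the oblique corrections are known as sums over mass eigenstates \cite{LS,AFS,AJL}, whose terms have both signs. The closest results to ours concern a single doublet. Belfatto and Trifinopoulos \cite{BT} found a term $(\lambda_u^2-\lambda_d^2)^2$ in the $T$ parameter, where $\lambda_{u,d}$ are the Yukawa couplings, and the cross term is negative. The same coefficient appears in the dispersive study of one-loop signs by Guedes, McCullough and Olgoso \cite{GMO}.

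Here we derive the vertex from a gauge-invariant composite sector with an arbitrary spectrum. We replace Eq.~(\ref{xue}) by a functional of the right-handed form factor, Eq.~(\ref{main}). Our main results are a criterion for its sign with optimal constants, Eq.~(\ref{two}), and a bound valid for every spectrum, Eq.~(\ref{three}). To our knowledge both are new.

Sections \ref{uv} and \ref{eff} define the composite sector and integrate it out. Section \ref{vertex} gives the right-handed vertex, and Sec.~\ref{mass} the gauge-boson mass corrections. The bounds are stated and proved in Secs.~\ref{sign} and \ref{kernel}. We compare them with measurements in Sec.~\ref{exp} and discuss the widths in Sec.~\ref{width}.

\section{Ultraviolet completion by composite doublets}\label{uv}

The composite doublets of Ref.~\cite{Xue} have the quantum numbers of a Higgs field times a right-handed fermion, and their Dirac masses respect the SM gauge symmetry. We keep these two properties and leave the spectrum free.

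Let $u_R$ and $d_R$ be the vectors of three right-handed up and down quarks. They can couple through the Higgs doublet $H$ to three kinds of coloured doublets, $\Psi$, $\Psi^u$ and $\Psi^d$, of hypercharges $1/6$, $7/6$ and $-5/6$:
\begin{equation}
-{\cal L}_{\rm mix}=\sum_\alpha\bar\Psi_{\alpha L}\big(\tilde H\lambda_{u\alpha}u_R+H\lambda_{d\alpha}d_R\big)
+\sum_\beta\bar\Psi^u_{\beta L}H\lambda'_{u\beta}u_R
+\sum_\gamma\bar\Psi^d_{\gamma L}\tilde H\lambda'_{d\gamma}d_R+{\rm h.c.}
\label{lag}
\end{equation}
Each $\lambda$ is an arbitrary complex row vector in flavour space. There is any finite number of composite doublets, with canonical gauge couplings and Dirac masses $M\ge\Lambda$. Mass terms between composite and SM doublets are removed by a rotation of the left-handed fields.

We count the three SM doublets among the $\Psi_\alpha$, with $M_\alpha=0$, so that Eq.~(\ref{lag}) includes the SM Yukawa couplings. As in Ref.~\cite{Xue}, we first neglect the down-type masses. The bottom mass is restored in Sec.~\ref{exp}.

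Let $\bar\lambda^2$ bound the sum of $|\lambda|^2$ over all flavours and all composite doublets, separately for $u_R$ and for $d_R$. With $v=246$ GeV, the mixing is controlled by
\begin{equation}
\kappa=\frac{\bar\lambda^2v^2}{2\Lambda^2}.
\end{equation}

\section{Right-handed channel and effective quark Lagrangian}\label{eff}

We use Euclidean momenta, with $x=p^2$, and write $w=\lambda v/\sqrt2$. The doublet propagator is $G(p)=(i\sla p+M)^{-1}$. Integrating out all doublets gives the quarks $a=u,d$ the kinetic kernels $i\sla p\,Z_a(x)P_R$, where
\begin{equation}
Z_a=1+\Sigma_{aa}+\Xi_a,\qquad
\Sigma_{ab}=\sum_\alpha\frac{w_{a\alpha}^\dagger w_{b\alpha}}{x+M_\alpha^2},\qquad
\Xi_a=\sum_\beta\frac{w_{a\beta}'^\dagger w'_{a\beta}}{x+M_\beta^2}.
\end{equation}
These are $3\times3$ matrices. The neutral and charged form factors are
\begin{equation}
F_a=\Sigma_{aa}-\Xi_a,\qquad C(x)=\Sigma_{ud}=\sum_i\frac{R_i}{x+M_i^2}.
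\label{form}
\end{equation}
In the last sum, $\Lambda\le M_1<M_2<\dots$ are the distinct composite masses. The residues $R_i$ form the spectral density of the charged coupling. They are products of up and down couplings, so they can have any sign or phase.

We write $\|F\|^2=\tr\,FF^\dagger$ and
\begin{equation}
\|F\|_{ab}^2=\tr\big(Z_a^{-1}FZ_b^{-1}F^\dagger\big).
\end{equation}
Let $z_a$ be $Z_a(0)$ with the SM pole removed, so that $1\le z_a\le1+\kappa$. Let $m$ be the largest singular value of $m_0z_u^{-1/2}$, where $m_0$ is the SM up-type mass matrix. It equals the top mass up to relative corrections of order $\kappa m^2/\Lambda^2$. The composite terms in $Z_a$ decrease with $x$. Hence
\begin{equation}
1\le Z_u\le(1+m^2/x)\,z_u,\qquad 1\le Z_d\le z_d,
\label{Zb}
\end{equation}
and therefore
\begin{equation}
\zeta\,\frac{x}{x+m^2}\,\|F\|^2\le\|F\|_{ud}^2\le\|F\|^2,\qquad \zeta=(1+\kappa)^{-2}.
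\label{norm}
\end{equation}
Two more quantities will be needed,
\begin{equation}
\sigma=\sum_i\frac{\|R_i\|}{M_i}\le\kappa\Lambda,\qquad
\eta=\int_0^\infty\!\frac{m^2\,dx}{(x+m^2)(x+\Lambda^2)}=\frac{m^2}{\Lambda^2-m^2}\ln\frac{\Lambda^2}{m^2}.
\end{equation}
The bound on $\sigma$ follows from the Cauchy--Schwarz inequality.

\section{\boldmath $W$ boson right-handed coupling at low and high energies}\label{vertex}

Attaching a $W$ boson to the doublet line gives the vertex $i(g/\sqrt2)\,\Gamma_\mu P_R$, with
\begin{equation}
\Gamma_\mu(p',p)=\sum_iR_i\,\frac{M_i^2\gamma_\mu-\sla p'\gamma_\mu\sla p}{(p'^2+M_i^2)(p^2+M_i^2)},\qquad q=p'-p.
\label{gam}
\end{equation}
It satisfies the Ward identity $q_\mu\Gamma_\mu=\sla p'C(p'^2)-\sla p\,C(p^2)$. In the three kinematic regions distinguished in Ref.~\cite{Xue}, it behaves as follows.
\begin{enumerate}[(i)]
\item When all momenta are small, $\Gamma_\mu=C(0)\gamma_\mu$. The normalised right-handed mixing matrix is $V_R=z_u^{-1/2}C(0)z_d^{-1/2}$.
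\item When one quark is soft, $\Gamma_\mu(p',0)=C(p'^2)\gamma_\mu$. Thus $C(p^2)$ is the right-handed coupling at the energy $p$.
\item When the $W$ boson is soft, $\Gamma_\mu(p,p)=C\gamma_\mu+2p_\mu\sla p\,C'$, where $C'=dC/dx$.
\end{enumerate}
The vertex in (iii) vanishes for all $p$ only if every $R_i$ vanishes. A vertex proportional to $|q|$ therefore does not arise from these composite fermions. A coupling that starts from $C(0)=0$ and rises with energy does arise, if the residues change sign.

\section{\boldmath $W$ and $Z$ boson mass corrections}\label{mass}

Consider a constant background $A_\mu T^n$ along the isospin direction $n=1$ or $3$, with the gauge coupling absorbed in $A_\mu$. Since $(T^n)^2=1/4$ on doublets,
\begin{equation}
G(p+AT^n)=G+T^n(A\cdot\partial_p)G+\tfrac18(A\cdot\partial_p)^2G+\dots
\end{equation}
The fermion determinant is the product of the doublet determinant and that of the kernel ${\cal D}={\cal D}_0+{\cal D}_1+{\cal D}_2+\dots$ for $(u_R,d_R)$, where the index counts powers of $A$. The doublet determinant and ${\cal D}_2$ are the same for $n=1$ and $n=3$. The other terms are ${\cal D}_0=i\sla p\,Z$, with $Z={\rm diag}(Z_u,Z_d)$, and
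\begin{equation}
{\cal D}_1=A\cdot\partial_p\big(i\sla p\,\Sigma_n\big),\qquad
\Sigma_1=\frac12\begin{pmatrix}0&C\\C^\dagger&0\end{pmatrix},\qquad
\Sigma_3=\frac12\begin{pmatrix}F_u&0\\0&-F_d\end{pmatrix}.
\end{equation}
With $X=Z^{-1}\Sigma_n$ and $Y=Z^{-1}\Sigma_n'$, we have ${\cal D}_0^{-1}{\cal D}_1=\sla p\sla A\,X/x+2(p\cdot A)Y$. We take the two-component spinor trace and average $(p\cdot A)^2\to xA^2/4$. This gives
\begin{equation}
\tr\big({\cal D}_0^{-1}{\cal D}_1\big)^2\to-\frac{A^2}{x}\tr\big[X^2-2xXY-2x^2Y^2\big]
=-\frac{A^2}{x}\tr\Big[\tfrac32X^2-2\big(xY+\tfrac12X\big)^2\Big].
\end{equation}
Its contribution to the vacuum energy density is $(N_c/2)\int x\,dx/(16\pi^2)$ times this trace, with $N_c=3$. Writing the energy density as $v_n^2A^2/8$, we obtain
\begin{equation}
v_1^2=v_0^2-\frac{N_c}{8\pi^2}J_{ud}[C],\qquad
v_3^2=v_0^2-\frac{N_c}{16\pi^2}\big(J_{uu}[F_u]+J_{dd}[F_d]\big),
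\end{equation}
where
\begin{equation}
J_{ab}[F]=\int_0^\infty dx\,\Big\{\tfrac32\|F\|^2_{ab}-2\big\|xF'+\tfrac12F\big\|^2_{ab}\Big\}.
\label{J}
\end{equation}
These integrals converge absolutely, and all divergences sit in the common term $v_0^2$. The $W$ and $Z$ mass terms are proportional to $v_1^2$ and $v_3^2$. The one-loop $\rho$ parameter, to all orders in the mixing, is therefore
\begin{equation}
\Delta\rho=\frac{N_c}{16\pi^2v^2}\Big(J_{uu}[F_u]+J_{dd}[F_d]-2J_{ud}[C]\Big).
\label{rho}
\end{equation}
This is a rearrangement of the sums in Refs.~\cite{LS,AFS,AJL}. An analogous momentum integral for dynamical quark masses was given in Ref.~\cite{BL}.

The derivation allows massless poles in all three functions, which provides two checks. For $F_u=m_t^2/x$, $F_d=m_b^2/x$ and $C=m_tm_b/x$, the bracket in Eq.~(\ref{rho}) is Veltman's function \cite{Veltman},
\begin{equation}
m_t^2+m_b^2-\frac{2m_t^2m_b^2}{m_t^2-m_b^2}\ln\frac{m_t^2}{m_b^2}.
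\end{equation}
One composite $\Psi$ of mass $M$, with $m_b=0$, adds at order $M^{-2}$
\begin{equation}
\frac{4}{3M^2}\big(|w_u|^2-|w_d|^2\big)^2+\frac{|w_t|^2m_t^2}{M^2}\Big(4\ln\frac{M^2}{m_t^2}-6\Big),
\label{one}
\end{equation}
where $w_t$ is the top component of $w_u$. This agrees with Eq.~(3.19) of Ref.~\cite{BT}.

We now isolate the effect of the right-handed $W$ coupling. Add a second copy of the composite $\Psi_\alpha$, and compare two models. In the first, the copy has no Yukawa couplings. In the second, it takes over the couplings to $d_R$, so that $C=0$. The two models have identical quark masses and identical couplings to the photon and the $Z$ boson. Their one-loop gauge self-energies differ, at any momentum, only by the $W$ bubble with two vertices (\ref{gam}). This is the right-handed bubble considered in Ref.~\cite{Xue}.

Denote the bubble by $\Pi(q^2)$, now with Minkowski $q^2$, and the difference of the two $W$ masses by $\delta M_W$. At fixed $\alpha$, $G_F$ and $M_Z$, the oblique relation \cite{PT} is
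\begin{equation}
\delta M_W^2=\frac{c_W^2}{c_W^2-s_W^2}\,\Pi(0)+\Pi(M_W^2)-\Pi(0),
\end{equation}
where $s_W$ and $c_W$ are the sine and cosine of the weak angle. The last difference contains two vertices of size at most $\sigma/\Lambda$. It is of order $g^2M_W^2(\sigma^2/16\pi^2\Lambda^2)\ln(\Lambda^2/M_W^2)$, which falls as $\Lambda^{-4}$ at fixed Yukawa couplings. The first term falls as $\Lambda^{-2}$, and gives
\begin{equation}
\delta M_W=-\frac{c_W^2}{c_W^2-s_W^2}\,\frac{N_cM_W}{16\pi^2v^2}\,I,\qquad I\equiv J_{ud}[C].
\label{main}
\end{equation}
This leading term is absent from Eq.~(\ref{xue}), because the vertex assumed there vanishes at $q=0$.

\section{\boldmath Sign and size of the $W$ boson mass correction}\label{sign}

The integrand of Eq.~(\ref{J}) is a difference of squares, so the sign of $I$ is not evident. Inserting the poles (\ref{form}) gives
\begin{equation}
I=\sum_{ij}\int_0^\infty\!dx\;\tr\big(Z_u^{-1}R_iZ_d^{-1}R_j^\dagger\big)\,Q(x;M_i^2,M_j^2),\quad
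Q=\frac{x^2+2x(a+b)+ab}{(x+a)^2(x+b)^2},
\label{Q}
\end{equation}
with $Q=Q(x;a,b)>0$. The leading term in $1/\Lambda^2$ is obtained by setting $Z_a=1$. The integral is then elementary:
\begin{equation}
I_0=\sum_{ij}\frac{\tr\,R_iR_j^\dagger}{M_iM_j}\,k\Big(\ln\frac{M_i}{M_j}\Big),\qquad
k(\tau)=\frac{\tau\cosh2\tau-\sinh\tau\cosh\tau}{\sinh^3\tau}.
\label{I0}
\end{equation}
We show in Sec.~\ref{kernel} that $0<k\le k(0)=4/3$. Equation (\ref{norm}) and the bound $M_iM_j\,Q\le2/(x+\Lambda^2)$ then control the remainder,
\begin{equation}
|I-I_0|\le\big[\tfrac43(1-\zeta)+2\eta\big]\sigma^2.
\label{err}
\end{equation}

We distinguish three cases. A positive $I$ means a lighter $W$ boson.
\begin{enumerate}[(i)]
\item \emph{Residues of one sign.} Suppose $R_i=n_i\hat R$, with one flavour matrix $\hat R$ and numbers $n_i\ge0$. To all orders in the mixing,
\begin{equation}
I\ge\big(\tfrac43-\tfrac32\eta\big)\Lambda^2\|V_R\|^2.
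\label{first}
\end{equation}

\item \emph{At most one change of sign.} Suppose that, in some flavour basis, the real and imaginary parts of each entry of $R_1,R_2,\dots$ change sign at most once. This always holds when there are at most two distinct masses. Then, for every $p>0$,
\begin{equation}
I_0\ge\frac29\,\Lambda^2\|C(0)\|^2,\qquad I_0\ge\frac{80}{27}\,p^2\|C(p^2)\|^2.
\label{two}
\end{equation}
If there is no change of sign, the constants become $4/3$ and $16/3$. None of the four constants can be increased. With three masses and two changes of sign, $I_0$ can be negative.

\item \emph{Arbitrary residues.} For every spectrum and flavour structure, to all orders in the mixing, and for $0\le\vartheta\le3\zeta/2$,
\begin{equation}
\vartheta\int_0^\infty\!\|C\|^2dx-b(\vartheta)\,\sigma^2\le I\le\frac43\sigma^2,
\label{three}
\end{equation}
where
\begin{equation}
b(\vartheta)=\frac{2}{\pi^2}(1+\xi)e^{-\xi}+\frac32\eta,\qquad \xi=\pi\sqrt{3\zeta-2\vartheta}.
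\end{equation}
For $\Lambda\to\infty$, $b(0)\approx0.0057$, which is less than $0.5\%$ of $4/3$.
\end{enumerate}

To prove (i), note that $ab\,Q$ is symmetric in $a,b$ and increasing in each:
\begin{equation}
\partial_a(ab\,Q)=\frac{b\,x^2(x+3a+2b)}{(x+a)^3(x+b)^2}\ge0.
\end{equation}
Every term of Eq.~(\ref{Q}) is non-negative. We can therefore replace $ab\,Q$ by its value at $a=b=\Lambda^2$ and use Eq.~(\ref{Zb}), which gives
\begin{equation}
I\ge\Lambda^4\|V_R\|^2\int_0^\infty\frac{x}{x+m^2}\,Q(x;\Lambda^2,\Lambda^2)\,dx.
\end{equation}
For $m=0$ the integral equals $4/(3\Lambda^2)$. Since $Q(x;\Lambda^2,\Lambda^2)\le3/[2\Lambda^2(x+\Lambda^2)]$, the mass $m$ reduces it by at most $3\eta/(2\Lambda^2)$. This proves Eq.~(\ref{first}).

In (iii), the upper bound follows from Eqs.~(\ref{norm}) and (\ref{Q}) and $k\le4/3$. For the lower bound, set $\ell=\ln x$ and
\begin{equation}
f(\ell)=\sqrt x\,C(x)=\sum_i\frac{R_i/M_i}{2\cosh[(\ell-\ln M_i^2)/2]}.
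\end{equation}
Then $df/d\ell=\sqrt x\,(xC'+C/2)$, and $\|C\|^2\le\sigma^2/(x+\Lambda^2)$. Applying Eq.~(\ref{norm}) to the two terms of Eq.~(\ref{J}) yields
\begin{equation}
I\ge\int d\ell\,\Big\{\tfrac32\zeta\|f\|^2-2\|df/d\ell\|^2\Big\}-\tfrac32\eta\sigma^2.
\end{equation}
The Fourier transform of $1/[2\cosh(\ell/2)]$ is $\pi/\cosh\pi\nu$, so $\|\hat f(\nu)\|\le2\pi\sigma e^{-\pi|\nu|}$. With $\nu_0=\xi/2\pi$, Parseval's identity gives
\begin{align}
I-\vartheta\!\int\!\|C\|^2dx+\tfrac32\eta\sigma^2
&\ge\frac1\pi\int_{-\infty}^\infty(\nu_0^2-\nu^2)\|\hat f\|^2d\nu\nonumber\\
&\ge-8\pi\sigma^2\!\int_{\nu_0}^\infty\!(\nu^2-\nu_0^2)e^{-2\pi\nu}d\nu
=-\frac{2}{\pi^2}(1+\xi)e^{-\xi}\sigma^2.
\end{align}
This proves Eq.~(\ref{three}). Only a form factor that varies rapidly in $\ln p^2$ can raise the mass, and the spectral representation suppresses such variation exponentially.

\section{Spectral kernel and optimal constants}\label{kernel}

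It remains to prove case (ii). We first establish some inequalities for $k$. In this section $s=\sinh\tau$, $c=\cosh\tau$ and $y=s^2$. Define the even functions
\begin{equation}
E=k-k'',\qquad B=ck+sk',\qquad L=k'^2-kk'',\qquad \psi=\frac{3s+s^3-3\tau c}{s^5}.
\end{equation}
It suffices to take $\tau>0$. Differentiating Eq.~(\ref{I0}) and eliminating $\tau$ in favour of $\psi$, we find
\begin{equation}
k=\frac{4+2y-y(1+2y)\psi}{3c},\qquad k'=\frac s3\big[(3+2y)\psi-2\big],\qquad E=4c\psi.
\end{equation}
Consequently $B=\frac23(2+y\psi)$ and
\begin{equation}
9c^2L=-(16+12y)+(48+68y+24y^2)\psi-y(3+16y+12y^2)\psi^2.
\end{equation}
The numerator $P=s^5\psi$ vanishes at $\tau=0$ and has $P'=3s(sc-\tau)>0$, so $\psi>0$. On writing $1/\psi=y+\frac32+\theta$, the last equation becomes
\begin{equation}
9c^2L-20c^4\psi^2=4\psi^2\big[4c^4-(1+3c^2)\theta^2\big].
\label{Lid}
\end{equation}

We claim that $|\theta|\le c$. The inequality $\theta\le c$ is equivalent to
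\begin{equation}
\frac{s\,(2c+1)(c+4)}{2c^2+2c+1}-3\tau\ge0.
\end{equation}
The left side vanishes at $\tau=0$, and its derivative is $4(c-1)s^4/(2c^2+2c+1)^2\ge0$. For the other direction, $\tau c\ge s$ gives $P\le s^3$, hence $\theta\ge-3/2$. Also $sc-\tau\le\frac23s^3$ gives $P'\le2s^4c$, hence $P\le\frac25s^5$ and $\theta\ge2-c^2$. The first estimate implies $\theta\ge-c$ for $c\ge2$, and the second implies it for $c\le2$.

The right side of Eq.~(\ref{Lid}) is therefore non-negative. Moreover $\theta\le c$ gives $cE\ge4c^2/(c^2+c+\frac12)\ge8/5$. Altogether,
\begin{equation}
L\ge\frac5{36}E^2,\qquad E\ge\frac{8}{5c},\qquad B\ge\frac43.
\label{key}
\end{equation}
Since $B=(sk)'$ and $\tau\ge2\tanh(\tau/2)$, we also have
\begin{equation}
k\ge\frac{4\tau}{3s}\ge\frac{8}{3(1+c)}\ge\frac43e^{-|\tau|}.
\label{klow}
\end{equation}
Finally, $L>0$ means that the even function $\ln k$ is concave, so $k\le k(0)=4/3$.

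Both sides of Eq.~(\ref{two}) are sums over the real and imaginary parts of the flavour entries. We can thus treat one real sequence $a_i$, taken from $R_i/M_i$. Put $t_i=\ln(M_i/\Lambda)\ge0$. The corresponding parts of $\Lambda C(0)$ and $p\,C(p^2)$ are $\sum_ia_i\phi(t_i)$, with
\begin{equation}
\phi(t)=e^{-t}\qquad{\rm or}\qquad\phi(t)=\frac1{2\cosh(t-t_p)},\quad t_p=\ln\frac p\Lambda,
\end{equation}
respectively. We must show that $\sum_{ij}a_ia_jh(t_i,t_j)\ge0$, where
\begin{equation}
h(t,t')=k(\tau)-\gamma\,\phi(t)\phi(t'),\qquad\tau=t-t',\qquad t,t'\ge0,
\end{equation}
and $\gamma$ is the claimed constant.

For the first $\phi$, the product $\phi(t)\phi(t')$ is at most $e^{-|\tau|}\le1/c$. For the second it equals $1/(2D)$, with $D=\cosh(t+t'-2t_p)+c\ge1+c$. By Eq.~(\ref{klow}), $h\ge0$ for $\gamma=4/3$ and $\gamma=16/3$, respectively. This settles sequences without a change of sign.

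For $\gamma=2/9$ and $\gamma=80/27$, it follows that $h>0$. Let $\chi$ and $\chi'$ be the values of $d\ln\phi/dt$ at $t$ and $t'$. Then
\begin{equation}
h^2\,\partial_t\partial_{t'}\ln h=L-\gamma\,\phi(t)\phi(t')\big[k\chi\chi'-k''+k'(\chi-\chi')\big].
\label{mixed}
\end{equation}
For the first $\phi$, the square bracket equals $E$. By Eq.~(\ref{key}), the subtracted term is at most
\begin{equation}
\frac{2E}{9c}\le\frac5{36}E^2\le L.
\end{equation}
For the second $\phi$, we have $\chi\chi'=1-2c/D$ and $\chi-\chi'=-2s/D$. The subtracted term is
\begin{equation}
\frac\gamma2\Big(\frac ED-\frac{2B}{D^2}\Big)\le\frac{\gamma E^2}{16B}\le\frac{3\gamma}{64}E^2=\frac5{36}E^2\le L.
\end{equation}
In both cases $\partial_t\partial_{t'}\ln h\ge0$, that is, $h$ is totally positive of order two \cite{Karlin}.

Choose $t_0\ge0$ at the change of sign, so that the numbers $a_i(t_i-t_0)$ are all non-negative or all non-positive. With $h_{ij}=h(t_i,t_j)$,
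\begin{equation}
\sum_{ij}a_ia_jh_{ij}=\frac{\big(\sum_ia_ih_{i0}\big)^2}{h_{00}}+\sum_{ij}a_ia_j\,\frac{h_{ij}h_{00}-h_{i0}h_{j0}}{h_{00}}.
\end{equation}
Integrating $\partial_t\partial_{t'}\ln h$ from $t_0$ to $t_i$ and from $t_0$ to $t_j$ shows that $h_{ij}h_{00}-h_{i0}h_{j0}$ vanishes or has the sign of $(t_i-t_0)(t_j-t_0)$. Every term is therefore non-negative, which proves Eq.~(\ref{two}).

We next show that the constants are optimal. Any real sequence $a_i$ is realised, up to an overall factor, by one doublet at each mass with suitable small couplings. A single doublet at $M=p=\Lambda$ attains $4/3$ and $16/3$. For the other two constants we use
\begin{equation}
k(\tau)=\frac43-\frac{2}{15}\tau^2-\frac1{630}\tau^4+O(\tau^6).
\end{equation}
Take two doublets at $t_1=0$ and $t_2=\delta$, with $a_1=u_0-u_1/\delta$ and $a_2=u_1/\delta$. As $\delta\to0$,
\begin{equation}
I_0\to\tfrac43u_0^2+\tfrac4{15}u_1^2,\qquad \sum_ia_i\phi(t_i)\to u_0\phi(0)+u_1\phi'(0).
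\end{equation}
Optimising $u_0/u_1$ shows that any valid constant obeys $1/\gamma\ge\frac34\phi(0)^2+\frac{15}4\phi'(0)^2$. The right side is $9/2$ for the first $\phi$. It is $27/80$ for the second $\phi$ at $\tanh^2t_p=2/5$.

Lastly, three doublets at $t_i=0,\delta,2\delta$ with $a_i\propto(1,-2,1)$ give
\begin{equation}
I_0\propto6k(0)-8k(\delta)+2k(2\delta)=-\frac4{105}\delta^4+O(\delta^6),
\end{equation}
which is negative for small $\delta$. By Eq.~(\ref{err}), the full $I$ is then negative for large $\Lambda$. This completes case (ii).

\section{Experimental measurements vs right-handed corrections}\label{exp}

With $s_W^2=0.223$, Eq.~(\ref{main}) reads $\delta M_W=-0.0354\ {\rm MeV}\times I/{\rm GeV}^2$. We take the scale $\Lambda=5.1$ TeV of Ref.~\cite{Xue}, $m=173$ GeV and $\bar\lambda^2=4\pi$. Then
\begin{equation}
\kappa=0.0146,\qquad\sigma\le74.7\ {\rm GeV},\qquad\eta=0.0078,\qquad b(0)=0.0177.
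\end{equation}
For every spectrum, Eq.~(\ref{three}) gives
\begin{equation}
-263\ {\rm MeV}\lesssim\delta M_W\lesssim3.5\ {\rm MeV}.
\end{equation}
The omitted $q^2$ dependence of the bubble is of the order of a few tenths of an MeV.

The bottom mass adds a pole $m_tm_b/x$ to the $tb$ entry of $C$, and this pole interferes with the composite part $C_{tb}$. We neglect CKM mixing and work to first order in $m_b$ and leading order in $1/\Lambda^2$. Equation (\ref{J}) and an integration by parts give
\begin{equation}
\delta I=2m_tm_b\,{\rm Re}\!\int_0^\infty\frac{2C_{tb}+xC_{tb}'}{x+m_t^2}\,dx
=2m_tm_b\,{\rm Re}\!\int_0^\infty\frac{2x+m_t^2}{(x+m_t^2)^2}\,C_{tb}\,dx.
\end{equation}
This term can have either sign. The square of its weight function integrates to $7/(3m_t^2)$, so
\begin{equation}
|\delta I|\le\frac12\int_0^\infty\|C\|^2dx+\frac{14}3m_b^2.
\end{equation}
We use Eq.~(\ref{three}) with $\vartheta=1/2$, where $b=0.0257$, and a running mass $m_b=3$ GeV. The result is $I+\delta I\gtrsim-186$ GeV$^2$, or
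\begin{equation}
\delta M_W<7\ {\rm MeV}.
\end{equation}
This is less than a tenth of the $78$ MeV by which the CDF value exceeds the SM prediction.

The total shift in a model also contains terms independent of $C$. The neutral terms of Eq.~(\ref{rho}) can be positive and can dominate. This is how the single doublet of Eq.~(\ref{one}) raises the mass in Ref.~\cite{BT}. Reference \cite{Xue} instead requires the neutral right-handed coupling to be much smaller than the charged one. That situation is realised when $\Psi^u$ and $\Psi^d$ copy the masses and couplings of the composite $\Psi$, which is the known custodial protection of $Z$ couplings \cite{ACDP,BF}. The composite parts of $F_u$ and $F_d$ then vanish. At order $\Lambda^{-2}$, the whole new contribution to $\Delta\rho$ is $-N_cI_0/(8\pi^2v^2)$, and it is negative in cases (i) and (ii).

The present average \cite{Gfitter} requires a total shift above $-13$ MeV at two standard deviations. If no other contribution compensates, this means $I\lesssim370$ GeV$^2$. In case (ii), at leading order and with $m_b=0$, we obtain
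\begin{equation}
\|V_R\|\lesssim8\times10^{-3}\,\frac{5.1\ {\rm TeV}}{\Lambda},\qquad
\|C(p^2)\|\lesssim\frac{11\ {\rm GeV}}{p}.
\end{equation}
Without a change of sign, the coefficients become $3.3\times10^{-3}$ and $8.3$ GeV. These limits apply to every flavour entry and do not depend on the number of doublets.

\section{\boldmath $W$ and $Z$ boson width corrections}\label{width}

The bubble $\Pi(0)$ changes the relation between $G_F$ and $M_Z$. It therefore affects $Z$ decays, although it leaves the $Z$ self-energy unchanged. With $\delta\rho=-N_cI/(8\pi^2v^2)$, the oblique relations \cite{PT} give, at order $\Lambda^{-2}$,
\begin{equation}
\frac{\delta\Gamma(W\to\ell\nu)}{\Gamma(W\to\ell\nu)}=3\frac{\delta M_W}{M_W},\qquad
\frac{\delta\Gamma(Z\to\nu\bar\nu)}{\Gamma(Z\to\nu\bar\nu)}=\delta\rho,\qquad
\delta\sin^2\theta^\ell_{\rm eff}=-2s_W^2\frac{\delta M_W}{M_W}.
\end{equation}
In cases (i) and (ii), both widths decrease and the effective mixing angle increases. The bounds of Sec.~\ref{sign} carry over to all three quantities. Direct decays of the $W$ boson to massless right-handed quarks enter only at order $\|V_R\|^2$.

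\section{Conclusion and remarks}

We have derived the right-handed $W$ vertex and its one-loop effect on the $W$ mass for an arbitrary spectrum of gauge-symmetric composite doublets. At leading order, the mass decreases unless the spectral density changes sign at least twice, and Eq.~(\ref{two}) gives the smallest possible decrease. Equation (\ref{three}) limits the increase for all other spectra. At the scale proposed in Ref.~\cite{Xue}, and for $\bar\lambda^2\le4\pi$, the right-handed $W$ coupling cannot supply the CDF excess.

These results concern the Lagrangian (\ref{lag}) at one loop. They do not cover Yukawa couplings among composite states, and we have not evaluated the two-loop four-fermion graph that motivated the vertex of Ref.~\cite{Xue}. The constants in Eq.~(\ref{two}) are optimal, but we do not claim this for $b(\vartheta)$.

Finally, Eq.~(\ref{form}) implies $\|C(p^2)\|\le\kappa\Lambda^2/(p^2+\Lambda^2)$ at spacelike momenta. The right-handed coupling of the SM quarks thus stays small and eventually falls with energy. In these theories a vectorlike $W$ coupling belongs to the composite doublets themselves, and observing it would require producing them.

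\begin{thebibliography}{99}
\bibitem{CDF} CDF Collaboration, Science {\bf 376} (2022) 170.
\bibitem{CMS} CMS Collaboration, Nature {\bf 652} (2026) 321, arXiv:2412.13872.
\bibitem{Gfitter} Y.~Fischer et al. (Gfitter Group), \emph{The Higgs boson through the lens of electroweak precision data}, arXiv:2607.09861.
\bibitem{Xue} S.-S.~Xue, \emph{$W$ boson mass tension caused by its right-handed gauge coupling at high energies?}, arXiv:2205.14957.
\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys. Rev. D {\bf 41} (1990) 1647.
\bibitem{dict} J.~de Blas, J.~C.~Criado, M.~P\'erez-Victoria and J.~Santiago, JHEP {\bf 03} (2018) 109, arXiv:1711.10391.
\bibitem{vectors} F.~del Aguila, J.~de Blas and M.~P\'erez-Victoria, JHEP {\bf 09} (2010) 033, arXiv:1005.3998.
\bibitem{LS} L.~Lavoura and J.~P.~Silva, Phys. Rev. D {\bf 47} (1993) 2046.
\bibitem{AFS} C.~Anastasiou, E.~Furlan and J.~Santiago, Phys. Rev. D {\bf 79} (2009) 075003, arXiv:0901.2117.
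\bibitem{AJL} F.~Albergaria, D.~Jur\v{c}iukonis and L.~Lavoura, \emph{The oblique parameters from arbitrary new fermions}, arXiv:2312.09099.
\bibitem{BT} B.~Belfatto and S.~Trifinopoulos, \emph{The remarkable role of the vector-like quark doublet in the Cabibbo angle and $W$-mass anomalies}, arXiv:2302.14097.
\bibitem{GMO} G.~Guedes, M.~McCullough and P.~Olgoso, \emph{Signs of Perturbative New Physics}, arXiv:2612.06402.
\bibitem{BL} A.~Blumhofer and M.~Lindner, Nucl. Phys. B {\bf 407} (1993) 173.
\bibitem{Veltman} M.~Veltman, Nucl. Phys. B {\bf 123} (1977) 89.
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. D {\bf 46} (1992) 381.
\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press (1968).
\bibitem{ACDP} K.~Agashe, R.~Contino, L.~Da Rold and A.~Pomarol, Phys. Lett. B {\bf 641} (2006) 62, hep-ph/0605341.
\bibitem{BF} N.~Bizot and M.~Frigerio, \emph{Fermionic extensions of the Standard Model in light of the Higgs couplings}, arXiv:1508.01645.
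\end{thebibliography}

\end{document}
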